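\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{{\rm P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\begin{center}
{\large\bf The Ruelle pressure of Lorentz lattice gases\\
from mean field to localization}
\vskip 0.5cm
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
The Ruelle pressure $\psi(\beta)$ of a one-dimensional Lorentz lattice gas with $N$ scatterers is obtained from a single quadrature. The formula is proved to be asymptotically exact for open and closed systems, uniformly from fixed $\beta$ down to $|\beta-1|\gg N^{-3/2}$. It gives an explicit crossover function on the scale $|\beta-1|\sim(\ln N)^{-2}$, from which the full distribution of the intervals between scatterers is recovered by Abel inversion. This answers a question of Appert and Ernst. For generic scattering probabilities and prime $N$, the exact pressure of an open system even determines the positions of the scatterers, up to translation and reflection.
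\end{abstract}

\section{Introduction}

A chaotic system assigns a probability to every finite itinerary through its phase space. In the thermodynamic formalism \cite{ruelle} these probabilities are raised to a power $\beta$ and summed. The growth rate of the sum with time is the Ruelle pressure $\psi(\beta)$. Escape rates, Lyapunov exponents and entropies can all be read off from it.

Static disorder has a drastic effect on this function. A simple example is the {\em Lorentz lattice gas} (LLG), where a particle flies along a lattice and is scattered at a random set of sites. Appert, van Beijeren, Ernst and Dorfman \cite{abed1,abed2} showed that, as the size $L$ tends to infinity, its pressure converges to a limit that does not depend on the density of scatterers. Appert and Ernst \cite{ae} studied finite one-dimensional systems. They compared the pressure with lower bounds built on the largest cluster of scatterers ($\beta<1$) and on the largest void ($\beta>1$), and found numerically that these are good estimates for large systems.

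These estimates fail near $\beta=1$, where the pressure crosses over to its mean field value \cite{ednj}. The width of this region was estimated heuristically in \cite{abed2}, but the pressure inside it was not determined. The conclusion of \cite{ae} asks whether the region retains enough information to reconstruct the disorder, and suggests rescaling it with the system size.

Here we compute the pressure inside and outside this region by one formula (Theorem \ref{main}). Its error is negligible compared with the distance to the mean field value, and also compared with the distance to the infinite-volume limit. The intervals between scatterers are independent, and need not be geometrically distributed. In section \ref{average} we carry out the rescaling and show that the limit determines the law of the disorder (Theorem \ref{cross}). The corresponding question for one finite configuration is treated in section \ref{individual} (Theorem \ref{hear}).

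Several ideas come from random Schr\"odinger operators. Locating eigenvalues by the explosion of a Riccati variable is classical \cite{fl,halperin}, and was used by McKean \cite{mckean} for the ground state in white noise. The picture of an optimal density fluctuation goes back to Lifshitz; see also \cite{lutt}. For ground states at fixed coupling we refer to \cite{sznitman,sanchez}. The closest rigorous work is that of Merkl and W\"uthrich \cite{mw}, who obtained a variational formula for a Poisson potential whose strength is scaled with the logarithm of the volume. These rigorous results concern self-adjoint operators, with the coupling fixed or scaled in a prescribed way. The LLG has a non-symmetric transfer matrix, and the main work below is to obtain estimates that hold on all scales at once.

\section{Thermodynamic formalism}

\subsection{The model}

Scatterers occupy the sites $r_1<\dots<r_N$, with intervals $R_k=r_{k+1}-r_k$. The particle moves one site per time step. At a scatterer it is transmitted with probability $p\in(0,1)$ and reflected with probability $q=1-p$. In an {\em open} system it is lost once it passes an outermost scatterer. A {\em closed} system is a ring with $N$ intervals. Put
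\begin{equation}
a=p^\beta,\qquad b=q^\beta,\qquad \eta=\ln(a+b),\qquad D=\frac{a}{2b}.
\end{equation}
The sign of $\eta$ is that of $1-\beta$.

The transfer matrix gives weight $a$ to a transmission, $b$ to a reflection and $1$ to a free step. The pressure $\psi_N(\beta)$ of a configuration is the logarithm of its largest eigenvalue. For the amplitudes $U_\pm(k)$ arriving at scatterer $k$ with velocity $\pm1$, the eigenvalue equation is \cite{ae}
\begin{equation}\label{eig}
\begin{split}
e^{\psi R_k}U_+(k+1)&=aU_+(k)+bU_-(k),\\
e^{\psi R_k}U_-(k)&=bU_+(k+1)+aU_-(k+1).
\end{split}
\end{equation}
The function $\psi_N$ is convex and decreasing in $\beta$. It is at least the pressure of any open subsystem of consecutive scatterers. Using a pair of scatterers, and the column sums of the matrix, one gets
\begin{equation}\label{trivial}
-|\ln b|\le\psi_N\le\psi_\infty\equiv\max(\eta,0).
\end{equation}
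Systems are open unless stated otherwise.

In a random configuration the $R_k$ are independent copies of a positive integer variable $R$, with mean $1/\rho$ and variance $\sigma^2$. We assume that for some $\mu>0$
\begin{equation}\label{law}
\PP(R=1)=e^{-\nu}>0,\qquad
c\,e^{-\mu r}\le\PP(R\ge r)\le Ce^{-\mu r}\quad(r\ge0).
\end{equation}
Averages are written $\langle\cdot\rangle$, and
\begin{equation}
K(t)=\ln\langle e^{tR}\rangle,\qquad \kappa(t)=K(t)/t .
\end{equation}
The function $\kappa$ increases from $1$ to $\infty$ on $(-\infty,\mu)$, with $\kappa(0)=1/\rho$ and $\kappa'(0)=\sigma^2/2$. The gas of \cite{ae}, with independently occupied sites, corresponds to
\[
K(t)=\ln\frac{\rho e^t}{1-(1-\rho)e^t},\qquad \nu=|\ln\rho|,\qquad \mu=|\ln(1-\rho)|.
\]
The mean field pressure of a large system is $\rho\eta$.

Throughout, $\beta$ stays in a fixed compact interval. The positive constants $c,C$ may change from line to line. Unless indicated, they depend only on this interval, on $p$ and on the law of $R$. We write $X\asymp Y$ for $cY\le X\le CY$, and $X\simeq Y$ for $X/Y\to1$.

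\subsection{Recursion for the reflected weight}

Fix a trial value $\psi$ and attach a factor $e^{-\psi}$ to each time step. Let $x_k$ be the total weight of the paths that leave scatterer $k+1$ to the left and end at their first return to it. Summing over the visits to scatterer $k$ gives
\begin{equation}\label{xrec}
x_0=0,\qquad
x_k=e^{-2\psi R_k}\Big(b+\frac{a^2x_{k-1}}{1-bx_{k-1}}\Big),
\end{equation}
with $x_k=\infty$ if $bx_{k-1}\ge1$. The states between the outermost scatterers form an irreducible class, and $bx_{N-1}$ is the generating function of first returns to one of them. By Perron--Frobenius theory, $bx_{N-1}$ is smaller than, equal to or larger than $1$ according as $\psi$ is larger than, equal to or smaller than $\psi_N$.

Let $\tilde p=a/(a+b)$, $\tilde q=b/(a+b)$ and $y_k=\frac12\ln[(a+b)x_k]$. The disorder now enters additively:
\begin{equation}\label{yrec}
y_0=-\infty,\qquad y_k=\Phi(y_{k-1})+\xi_k,\qquad \xi_k=\eta-\psi R_k,
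\end{equation}
where
\[
\Phi(y)=\frac12\ln\Big(\tilde q+\frac{\tilde p^2e^{2y}}{1-\tilde qe^{2y}}\Big)
\quad\mbox{for } y<y_c\equiv-\tfrac12\ln\tilde q,
\]
and $\Phi=\infty$ for $y\ge y_c$. We say that the recursion {\em explodes} when it reaches $[y_c,\infty]$. Thus
\begin{equation}\label{crit}
\psi_N\ge\psi\quad\Longleftrightarrow\quad
\mbox{(\ref{yrec}) explodes within $N-1$ steps.}
\end{equation}

Since $e^{2\Phi}$ is a power series in $e^{2y}$ with positive coefficients, $\Phi$ is increasing and strictly convex. The drift $G(y)=\Phi(y)-y$ equals $y^2/D+O(y^3)$ near $0$. It satisfies $G(y)\ge cy^2$ for $y\ge-C$, and diverges at $-\infty$ and at $y_c$. For $h>0$ the equation $G(y)=h$ is a quadratic in $X=e^{2y}$,
\[
\tilde qe^{2h}X^2-(e^{2h}+\tilde q-\tilde p)X+\tilde q=0 .
\]
From the sum and product of its roots, the interval $\{G<h\}$ has length
\begin{equation}\label{ell}
\ell(h)=\arccosh\,(\cosh h+2D\sinh h).
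\end{equation}
We set $\ell(h)=0$ for $-\infty\le h\le0$. Note that $\ell(h)\simeq2\sqrt{Dh}$ as $h\downarrow0$.

\section{Properties of individual configurations}
\label{individual}

\subsection{Passage times}

Two deterministic estimates will be needed.

(i) {\em Let $0<\gamma\le C$ and $0<\eps\le1$. A sequence that starts above $-C$, and whose steps satisfy $y_{k+1}-y_k\ge\eps[G(y_k)+\gamma]$, makes at most $C/(\eps\sqrt\gamma)$ steps before it reaches $y_c$.}

Indeed, each step is at least $c\eps(y_k^2+\gamma)$, and for small $c$ this is below $(y_k^2+\gamma)^{1/2}$. Over that distance $y^2+\gamma$ grows at most by a factor $4$. So each step uses up at least $c\eps/4$ of the integral $\int dy/(y^2+\gamma)=\pi/\sqrt\gamma$.

(ii) {\em If all $\xi_k$ equal $\gamma$, and $\gamma\downarrow0$, then (\ref{yrec}) explodes within $(1+o(1))\pi\sqrt{D/\gamma}$ steps.}

This is the case of a solid cluster. At most $C\eps^{-2}$ steps start outside $[-\eps,\eps]$. A step that starts inside has length $(1+O(\eps))(\gamma+y^2/D)$, and changes $\gamma+y^2/D$ by a relative amount $O(\eps+\gamma)$. It therefore uses up $1+O(\eps+\gamma)$ of $\int dy/(\gamma+y^2/D)=\pi\sqrt{D/\gamma}$. Now let $\eps\to0$ after $\gamma$.

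\subsection{Recovering the scatterers}

Whether a pressure function determines the underlying system was studied for subshifts by Pollicott and Weiss \cite{pw}. For the open LLG with known $p$ one has the following answer.

\begin{theorem}\label{hear}
Let $\ln p/\ln q$ be irrational and $N\ge2$. The function $\psi_N$ on any interval of $\beta$ determines $N$ and, for each $j$, the list of distances $r_{k+j}-r_k$ with their multiplicities. At most $2^{d(N)-1}$ sequences $(R_k)$ have this pressure, where $d(N)$ is the number of divisors of $N$. For prime $N$ the configuration is determined up to translation and reflection.
\end{theorem}

The hypothesis excludes countably many $p$. It holds for every rational $p\ne\frac12$, because $p$ and $q$ then have the same reduced denominator.

For the proof we may avoid $\beta=0$ and put $z=e^{-2\psi}$, $\chi=a^2-b^2$, $v=-b^2/\chi$. Consider the polynomial
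\begin{equation}
\Pi(z,\chi,v)=\sum_{I\subset\{1,\dots,N-1\}}v^{m(I)}\prod_{k\in I}\chi z^{R_k},
\end{equation}
where $m(I)$ counts the maximal runs of consecutive integers in $I$. Let $A_k$ and $B_k$ be the same sums over the subsets of $\{1,\dots,k\}$ that respectively omit and contain $k$. Then
\[
A_k=A_{k-1}+B_{k-1},\qquad B_k=\chi z^{R_k}(vA_{k-1}+B_{k-1}),
\]
with $A_0=1$, $B_0=0$. Comparison with (\ref{xrec}) gives $bx_k=-B_k/A_k$ and $\Pi=\prod_k(1-bx_k)$ for $\psi\ge\psi_N$. Hence $e^{-2\psi_N}$ is the smallest positive root of $\Pi$.

The polynomial $\Pi$ is irreducible. Its leading coefficient in $\chi$ is $v$ times a power of $z$. In any factorization into two factors, one of them therefore has a leading coefficient proportional to a power of $z$ alone. This leading term survives at $v=0$, where $\Pi=1$. So that factor is constant.

The monomials $a^ib^j$ are distinct exponentials in $\beta$, so $\chi$ and $v$ are algebraically independent functions on every interval. If two configurations have equal pressures there, the resultant in $z$ of their polynomials must vanish identically. Being irreducible with constant term $1$, the two polynomials coincide. The pressure thus determines $\Pi$, and with it the coefficient of $v$,
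\begin{equation}\label{pairs}
\sum_{i<j}\chi^{j-i}z^{r_j-r_i}.
\end{equation}
This proves the first assertion.

The rest follows the factorization method of Rosenblatt and Seymour \cite{rs} and Acharya {\em et al.} \cite{acharya}. Put $Q=\sum_k\chi^{k-1}z^{r_k-r_1}$. Let a star denote the reciprocal polynomial, obtained by inverting both variables and clearing denominators. Then $Q^*$ describes the mirror image, and (\ref{pairs}) determines $QQ^*$. By unique factorization over the rationals, any other solution arises from $Q$ by starring some of its irreducible factors.

Now $Q=1$ at $\chi=0$, and its leading coefficient in $\chi$ is a power of $z$. So each irreducible factor has positive degree in $\chi$ and keeps this degree at $z=1$. There $Q=1+\chi+\dots+\chi^{N-1}$, a product of $d(N)-1$ cyclotomic polynomials. Hence $Q$ has at most $d(N)-1$ irreducible factors, which completes the proof.

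Uniqueness can fail for composite $N$. The polynomial $\Pi$ is the upper left entry of $EZ_{R_1}E\cdots Z_{R_{N-1}}E$, with
\[
E=\begin{pmatrix}1&\sqrt v\\ \sqrt v&1\end{pmatrix},\qquad Z_R={\rm diag}(1,\chi z^R).
\]
The matrix $M=EZ_1EZ_2E$ is conjugate to its transpose by a diagonal matrix. So $MZ_1MZ_2M$ and $M^TZ_1M^TZ_2M^T$ have the same upper left entry. The sequences $(1,2,1,1,2,2,1,2)$ and $(2,1,1,2,1,2,2,1)$, adapted from \cite{acharya}, are not mirror images but have identical pressures.

\section{Random configurations}
\label{random}

\subsection{The action}

Take $\rho\eta<\psi<\psi_\infty$, and define
\begin{equation}
H(\theta)=\ln\langle e^{\theta\xi}\rangle=\theta\eta+K(-\theta\psi),
\qquad h(\theta)=-H(\theta)/\theta .
\end{equation}
The function $h$ decreases strictly from $h_0=-\langle\xi\rangle=\psi/\rho-\eta>0$, and has one zero $\theta_0$. We put $t_0=\theta_0|\psi|$; for $\beta>1$ one has $t_0<\mu$.

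On the interval $\{G<h_0\}$ the recursion (\ref{yrec}) drifts downwards on average, and it must cross this barrier to explode. There we define $\theta(y)$ by $h(\theta(y))=G(y)$. This is the local Cram\'er--Lundberg exponent, for which $\langle e^{\theta(y)[G(y)+\xi]}\rangle=1$. Elsewhere we set $\theta(y)=0$. The function $\theta(y)$ is continuous and unimodal, with maximum $\theta_0$. Its integral will be called the {\em action}. By (\ref{ell}) it equals
\begin{equation}\label{action}
S(\psi)=\int\theta(y)\,dy=\int_0^\infty\ell\Big(-\eta-\frac{K(-\theta\psi)}{\theta}\Big)\,d\theta .
\end{equation}
It increases continuously from $0$ to $\infty$ on $(\rho\eta,\psi_\infty)$, as shown in appendix A. Write
\[
\LL=\ln\big(N|\eta|^{2/3}\big),\qquad
\delta(\psi)=\min\{\psi-\rho\eta,\ \psi_\infty-\psi\}.
\]

\begin{theorem}\label{main}
For $\LL>0$ let $\psi^*$ be the solution of $S(\psi^*)=\LL$. For every $\eps>0$ there is an $\LL_\eps$ such that, for all $N$ and $\beta$ with $\LL\ge\LL_\eps$, and for both open and closed systems,
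\begin{equation}\label{mainbound}
\PP\big(|\psi_N-\psi^*|>\eps\,\delta(\psi^*)\big)\le\exp(-\LL^{1/3}/4).
\end{equation}
\end{theorem}

The proof uses the following properties of the action, also derived in appendix A:
\begin{gather}
\int_0^{x\theta_0}\ell(h(\theta))\,d\theta\le CS\sqrt x\qquad(x>0),\label{A1}\\
t_0^2\le CS^4|\eta|^{2/3}\qquad(S\ge1),\label{A2}\\
d\ln S/d\psi\ge c/\delta(\psi)\qquad\mbox{(almost everywhere)}.\label{A3}
\end{gather}
Moreover, suppose that $t_0\le t_1$, where $t_1$ is finite, and smaller than $\mu$ if $\beta>1$. Then $H''\asymp\psi^2$ on $[0,\theta_0]$ and
\begin{equation}\label{A4}
h_0\asymp\theta_0\psi^2\asymp|\eta|^{4/3}S^{2/3},\qquad
S\asymp\theta_0\sqrt{h_0},\qquad t_0^3\asymp|\eta|S^2,
\end{equation}
with constants depending on $t_1$.

\subsection{Upper bound on the pressure}
\label{upper}

We show that, once $S=S(\psi)$ exceeds a constant,
\begin{equation}\label{up}
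\PP(\psi_N\ge\psi)\le(1+e^{\LL})\exp(-S+S^{3/4}).
\end{equation}
The idea is to observe the recursion only when it has moved a distance $\Delta$, and to construct a supermartingale for these observations. Put
\[
\Delta=S^{2/3}/\theta_0,\qquad A=2\ln S,\qquad
\underline\theta(x)=\min_{|y-x|\le2\Delta}\theta(y).
\]
Let $[\alpha,\omega]$ be the interval on which $\underline\theta\ge(A+1)/\Delta$. Define a continuous function $V$ by $V(\alpha)=0$ and
\[
V'=1/\Delta\ \mbox{ on }(-\infty,\alpha),\qquad
V'=\underline\theta-A/\Delta\ \mbox{ on }(\alpha,\omega),\qquad
V'=0\ \mbox{ on }(\omega,\infty),
\]
and let $f=e^V$. The set $\{\underline\theta>\theta\}$ has length $[\ell(h(\theta))-4\Delta]_+$. Hence, by (\ref{A1}), the interval $[\alpha,\omega]$ is not empty and
\begin{equation}\label{height}
V(\omega)\ge\int_{(A+1)/\Delta}^{\theta_0}[\ell(h(\theta))-4\Delta]_+\,d\theta
\ge S-CS^{2/3}\sqrt{\ln S}.
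\end{equation}
The whole of $[\alpha-2\Delta,\omega+2\Delta]$ lies in the barrier.

{\em Overshoots.} Take a level $x\in[\alpha+\Delta,\omega+\Delta]$. Condition on the recursion jumping from a given point $y<x$ to a point $x+O$ with $O\ge0$. We claim that
\begin{equation}\label{over}
\langle f(x+O)\rangle\le CSf(x).
\end{equation}
For $\beta<1$ we have $O\le G(x)+\eta-\psi$. Keeping only $R=1$ in the equation for $\theta(x)$ gives
\begin{equation}\label{atom}
\theta(x)\,[G(x)+\eta-\psi]\le\nu .
\end{equation}
So $O\le\nu/\theta(x)\le\Delta$. Since $V'\le\theta(x)$ on $[x,x+\Delta]$, it follows that $f(x+O)\le e^\nu f(x)$.

For $\beta>1$ we have $G(x)<h_0<|\eta|$. Therefore $O=|\psi|(R-r)$ for some $r>0$, with $R$ conditioned on $R\ge r$. By (\ref{law}) the conditional mean of $e^{t(R-r)}$ is at most $C/(\mu-t)$ for $0<t<\mu$. To the right of $\alpha$ one has $|\psi|V'\le\mu(1-S^{-2/3})$, and (\ref{over}) follows again.

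{\em Stages.} A stage starts at a point $y\in[\alpha,\omega]$ and ends at the first exit from $(y-\Delta,y+\Delta)$. Let $\theta_-$ be the minimum of $\theta(\cdot)$ on the closure of this interval. During the stage $e^{\theta_-y_k}$ is a supermartingale, so an upward exit has probability at most $e^{-\theta_-\Delta}$. By construction,
\[
f(y+\Delta)\le e^{\theta_-\Delta-A}f(y),\qquad f(y-\Delta)\le e^{-1}f(y).
\]
With (\ref{over}), the mean of $f$ at the end of the stage is at most $(CSe^{-A}+e^{-1})f(y)\le f(y)$. Thus $f$ is a supermartingale along successive stages.

{\em Ascents.} An ascent starts below $\alpha$ and ends on reaching $[\alpha+\Delta,\infty)$. It is followed by stages until the current endpoint lies outside $[\alpha,\omega]$. If this endpoint is below $\alpha$, a new ascent starts. If it is above $\omega$, we call the ascent successful. An explosion requires a success. By (\ref{over}) and optional stopping, each ascent, given its past, succeeds with probability at most
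\begin{equation}\label{success}
CS\,f(\alpha+\Delta)/f(\omega)\le CS\exp[S^{2/3}-V(\omega)].
\end{equation}

It remains to count the ascents. During an ascent $G<h_0$ on $[\alpha,\alpha+\Delta]$, and so
\[
y_k\le\max(y_{k-1},\alpha)+\xi_k-\langle\xi\rangle .
\]
The partial sums of $\xi_k-\langle\xi\rangle$ must therefore reach the absolute value $\Delta/2$ before the ascent ends. By Kolmogorov's inequality, an ascent lasts longer than $\Delta^2/(8\sigma^2\psi^2)$ with conditional probability at least $\frac12$. The mean number of ascents started within $N$ steps is then at most
\[
2+16N\sigma^2\psi^2/\Delta^2\le2+CNt_0^2\le2+CS^4e^{\LL},
\]
where (\ref{A2}) was used. Multiplying by (\ref{success}) and inserting (\ref{height}) proves (\ref{up}).

\subsection{Lower bound on the pressure}
\label{lower}

Next we show that for every $\eps>0$, once $S$ is large enough,
\begin{equation}\label{low}
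\PP\big(\mbox{explosion within $S^2|\eta|^{-2/3}$ steps}\big)\ge e^{-(1+\eps)S}.
\end{equation}
If this were false, it would fail along a sequence of pairs $(\beta,\psi)$ with $S\to\infty$. Some subsequence belongs to one of the three cases below. In each it suffices to obtain the exponent $(1+C\eps+o(1))S$ for arbitrarily small $\eps$. Constants may depend on the subsequence.

{\em (a) Smooth density fluctuation: $t_0\le t_1$, as in (\ref{A4}).}
Define a deterministic path by $\bar y_0=-\infty$ and
\[
\tau_k=\max\{\theta(\bar y_{k-1}),\eps\theta_0\},\qquad
\bar y_k=\Phi(\bar y_{k-1})+H'(\tau_k).
\]
Let $I(\tau)=\tau H'(\tau)-H(\tau)$, so that $I(\tau)\asymp\tau^2\psi^2$. For $k\ge2$,
\begin{equation}\label{step}
\bar y_k-\bar y_{k-1}=[G(\bar y_{k-1})-h(\tau_k)]+I(\tau_k)/\tau_k .
\end{equation}
The bracket is nonnegative, and it vanishes when $\tau_k>\eps\theta_0$. The step is thus at least $c\eps h_0$. It is also at least $G(\bar y_{k-1})-h_0$, because $H'\ge-h_0$. Hence it is at least $c\eps[G(\bar y_{k-1})+h_0]$. By (i) and (\ref{A4}), the path first reaches $y_c$ at a step
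\[
T\le C/(\eps\sqrt{h_0})\le C\eps^{-1}|\eta|^{-2/3}.
\]

Tilt the law of $\xi_k$ by the factor $e^{\tau_k\xi_k-H(\tau_k)}$, for $k\le T$. Its mean becomes $H'(\tau_k)$. Convexity of $\Phi$ gives
\[
y_k-\bar y_k\ge\Phi'(\bar y_{k-1})(y_{k-1}-\bar y_{k-1})+\xi_k-H'(\tau_k),
\]
where the first term on the right is absent for $k=1$. So $y_T-\bar y_T\ge Y$, where $Y$ is a fixed linear combination of independent centred variables. These have bounded kurtosis, since $t_0\le t_1$, and so does $Y$. Under the tilted law, H\"older's inequality gives
\[
\PP(Y\ge0)\ge\frac{\langle|Y|\rangle^2}{4\langle Y^2\rangle}
\ge\frac{\langle Y^2\rangle^2}{4\langle Y^4\rangle}\ge c .
\]
The tilted probability of explosion is therefore at least $c$.

Under the tilted law, the logarithm of the likelihood ratio has mean $\sum_kI(\tau_k)$ and variance at most $CT\theta_0^2\psi^2\le CS/\eps$. The terms with $\tau_k=\eps\theta_0$ contribute at most $CT\eps^2\theta_0^2\psi^2\le C\eps S$ to the mean. For the others, (\ref{step}) says that
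\[
I(\tau_k)=\theta(\bar y_{k-1})\,(\bar y_k-\bar y_{k-1}).
\]
They form a Riemann sum for the action, with mesh at most $Ch_0$. As $\theta(y)$ has total variation $2\theta_0$, this sum is at most $S+C\theta_0h_0\le S+Ct_0^2$. We restrict the likelihood ratio by Chebyshev's inequality and undo the tilt. The original probability of explosion is then at least $c\exp(-S-C\eps S-C\sqrt{S/\eps})$.

{\em (b) Solid cluster: $\beta<1$ and $t_0\to\infty$.}
Let $\gamma=\eta-\psi$. As in (\ref{atom}), $\theta_0\gamma\le\nu$, so $\gamma/\psi\to0$ and $\gamma\to0$. For fixed $x>0$,
\[
h(x/\gamma)/\gamma=-1-x^{-1}\ln\big\langle e^{-x(\psi/\gamma)(R-1)}\big\rangle
\]
tends to $\nu/x-1$ from below. By dominated convergence,
\begin{equation}\label{Sb}
S\simeq2\sqrt{D/\gamma}\int_0^\nu\sqrt{\nu/x-1}\,dx=\pi\nu\sqrt{D/\gamma}.
\end{equation}
By (ii), a run of $(1+o(1))S/\nu$ intervals of length $1$ causes an explosion. Such a run has probability $e^{-(1+o(1))S}$.

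{\em (c) Single void: $\beta>1$ and $t_0\to\mu$.}
Now $\eta/\psi=\kappa(t_0)\to\infty$. With $\ell_0=\ell(|\eta|)$, dominated convergence gives
\begin{equation}\label{Sc}
S=\frac1{|\psi|}\int_0^\mu\ell\big(|\eta|-|\psi|\kappa(t)\big)\,dt\simeq\frac{\mu\ell_0}{|\psi|}.
\end{equation}
Enlarge the interval $\{G<|\eta|\}$ by $\eps\ell_0$ at each end, and call the result $(y_-,y_+)$. Outside it, convexity and $G(0)=0$ give $G\ge(1+\eps)|\eta|$. Since $\xi\ge-|\eta|$, every step that starts outside is at least $\frac\eps3(G+|\eta|)$, whatever the intervals are.

By (i) and the monotonicity of $\Phi$, we have $y_T\ge y_-$ for some fixed $T\le C/(\eps\sqrt{|\eta|})$. If the next interval is at least $(1+2\eps)\ell_0/|\psi|$, the recursion jumps to $y_+$ or beyond, and explodes within $T$ further steps. By (\ref{law}) and (\ref{Sc}) this has probability at least $e^{-(1+2\eps+o(1))S}$.

In all three cases the number of steps is eventually below $S^2|\eta|^{-2/3}$. This proves (\ref{low}).

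\subsection{Matching the bounds}

Take $\eps$ small and define $\psi_\pm$ by $S(\psi_\pm)=(1\pm\eps)\LL$. For large $\LL$, inequality (\ref{up}) gives $\PP(\psi_N\ge\psi_+)\le e^{-\eps\LL/2}$.

For $\psi_-$, the system contains at least $e^{\LL}/(2\LL^2)$ disjoint blocks of the length required in (\ref{low}). Each block, independently, has pressure at least $\psi_-$ with probability at least $e^{-(1-\eps^2)\LL}$. Thus
\[
\PP(\psi_N<\psi_-)\le\exp\big[-e^{\eps^2\LL}/(2\LL^2)\big].
\]

Finally, integrate (\ref{A3}), using $\delta(\psi)\le\delta(\psi^*)+|\psi-\psi^*|$. This gives $|\psi_\pm-\psi^*|\le C\eps\,\delta(\psi^*)$, and proves Theorem \ref{main} for open systems. The lower bound applies unchanged to closed systems. Their upper bound is given in appendix B.

An open system may also be specified by its number of sites $L$. It contains between $\rho L/2$ and $L$ scatterers, except with exponentially small probability. Since $\psi_N$ increases with $N$, and $\LL$ only changes by a constant over this range, Theorem \ref{main} also holds with $\LL=\ln(L|\eta|^{2/3})$.

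\section{Average Ruelle pressure}
\label{average}

\subsection{Limiting regimes}

By (\ref{A4}), the product $|\eta|S^2$ is of order $t_0^3$ in case (a). By (\ref{Sb}) and (\ref{Sc}) it diverges in cases (b) and (c). The size of $|\beta-1|(\ln N)^2$ therefore decides which fluctuation sets the pressure.

For $|\beta-1|\gg(\ln N)^{-2}$, Theorem \ref{main} gives, in probability,
\begin{align}
\eta-\psi_N&\simeq\frac{\pi^2\nu^2D}{(\ln N)^2}&&(\beta<1),\label{cluster}\\
-\psi_N&\simeq\frac{\mu}{\ln N}\,\arccosh\frac{1+b^2-a^2}{2b}&&(\beta>1).\label{void}
\end{align}
By (\ref{trivial}) and (\ref{mainbound}) the same laws hold for $\langle\psi_N\rangle$. The first is the usual Lifshitz law, and agrees with the largest cluster estimate of \cite{ae}. In the second, the largest void estimate has $|\ln b|$ in place of the inverse hyperbolic cosine. That is strictly larger, by a factor which diverges as $\beta\downarrow1$. The difference comes from paths that enter the walls of the void and come back.

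For $N^{-3/2}\ll|\beta-1|\ll(\ln N)^{-2}$ we have $t_0\to0$. Then $\psi\simeq\rho\eta$ and $h_0-h(\theta)\simeq\theta\sigma^2\psi^2/2$ on $(0,\theta_0]$. Hence $S\simeq8\sqrt D\,h_0^{3/2}/(3\sigma^2\psi^2)$, which is the form of Halperin's exponent \cite{halperin}. In probability,
\begin{equation}\label{weak}
\psi_N-\rho\eta\simeq\rho\left[\frac{3\sigma^2\rho^2\eta^2}{8\sqrt D}\,\ln\big(N|\eta|^{2/3}\big)\right]^{2/3}.
\end{equation}

\subsection{The crossover function}

To resolve the region between these regimes, put $D_1=p/2q$ and $\lambda_0=-p\ln p-q\ln q$, and rescale:
\begin{equation}
F_N(s)=\frac{(\ln N)^2}{D_1}\,\psi_N\Big(1-\frac{D_1s}{\lambda_0(\ln N)^2}\Big).
\end{equation}
Let $t(u)$, for $u>1$, be the inverse function of $\kappa$, and set
\begin{equation}\label{J}
J(u)=2\left|\int_0^{t(u)}\sqrt{|u-\kappa(t)|}\;dt\right| .
\end{equation}

\begin{theorem}\label{cross}
For $s\ne0$, $F_N(s)$ converges in the mean to a non-random limit $F(s)$, for open and closed systems. For open systems it also converges almost surely. The graph of $F$ is the curve
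\begin{equation}\label{param}
s=\pm uJ(u)^2,\qquad F=\pm J(u)^2,
\end{equation}
with the upper sign for $1<u<1/\rho$ and the lower sign for $u>1/\rho$. The restriction of $F$ to any interval $(0,s_0)$ or $(-s_0,0)$ determines the law of $R$.
\end{theorem}

To prove this, insert $\psi=D_1\varphi/(\ln N)^2$ in (\ref{action}), with $\rho s<\varphi<\max(s,0)$. Since $\eta\simeq D_1s/(\ln N)^2$ and $\ell(h)\simeq2\sqrt{D_1h}$,
\[
\frac{S}{\ln N}\longrightarrow
2\int_0^\infty\Big[-s-\frac{K(-\theta\varphi)}{\theta}\Big]_+^{1/2}d\theta
=\frac{J(s/\varphi)}{\sqrt{|\varphi|}} .
\]
The limit is continuous in $(s,\varphi)$. It increases strictly from $0$ to $\infty$ with $\varphi$, for the same reasons as $S$. It thus equals $1$ at a single point $\varphi=F(s)$, which is continuous in $s$ and is described by (\ref{param}). As $\LL\simeq\ln N$, the rescaled $\psi^*$ tends to $F(s)$. Convergence in the mean follows from (\ref{mainbound}) and (\ref{trivial}).

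The bound (\ref{mainbound}) is summable along $N=2^j$. This gives almost sure convergence on that subsequence for all rational $s\ne0$. For open systems $\psi_N(\beta)$ is monotonic in both $N$ and $\beta$, so the continuity of $F$ extends the convergence to all $N$ and $s\neq0$.

Now suppose that $F$ is known on one side of $s=0$. Put $u=s/F(s)$, so that $J(u)=\sqrt{|F(s)|}$. As $s\to0$ this tends to zero, because $|F(s)|\le|s|$, and hence $u\to1/\rho$. We thereby know $\rho$, and we know $J$ on a one-sided neighbourhood of $1/\rho$. In (\ref{J}), take $x=\kappa(t)$ as variable and integrate by parts:
\[
J(u)=\int_{1/\rho}^u\frac{t(x)\,dx}{\sqrt{|u-x|}} .
\]
This is Abel's equation. Its solution is
\begin{equation}\label{abel}
t(u)=\frac1\pi\,\frac{d}{du}\left|\int_{1/\rho}^u\frac{J(x)\,dx}{\sqrt{|u-x|}}\right|,
\qquad K(t(u))=u\,t(u).
\end{equation}
So $K$ is known on an interval. Being analytic, it is known on $(-\infty,\mu)$, and it fixes the law of $R$. This proves Theorem \ref{cross}.

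The slope of $F$ also has a meaning. The function $F$ is convex, as a limit of convex functions, and $\rho s\le F\le\max(s,0)$ confines its slopes to $[0,1]$. For $u\ne1/\rho$, the function $J$ is continuously differentiable with $J'\ne0$. Hence $ds/du\ne0$, and $F$ is differentiable for $s\ne0$. Derivatives of convex functions converge at such points. For open systems we obtain, almost surely,
\begin{equation}\label{dens}
-\frac{\psi_N'(\beta)}{\lambda_0}=F_N'(s)\longrightarrow F'(s)=\Big[u+\frac{J(u)}{2J'(u)}\Big]^{-1}.
\end{equation}
In mean field theory the left side is the density $\rho$. Thus (\ref{dens}) is the effective density seen by the dominant trajectories. It lies above $\rho$ for $s>0$ and below $\rho$ for $s<0$. It is a quantitative counterpart of the dominant clusters of intermediate density observed numerically in \cite{ae}.

\section{Conclusion}

Three comments are in order.

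1) The equation $S(\psi)=\ln(N|\eta|^{2/3})$ replaces the bounds of \cite{abed2,ae} by an asymptotically exact value, and covers the crossover region that they leave out. The crossover has width $(\ln N)^{-2}$ on both sides of $\beta=1$. For $\beta>1$ this is narrower than the heuristic estimate $(\ln N)^{-1}$ of \cite{abed2}, which treated the walls of a void as single scatterers.

2) At fixed $\beta$ the leading corrections (\ref{cluster}) and (\ref{void}) retain only the two numbers $\nu$ and $\mu$. The rescaled pressure of one growing sample retains the entire law of the intervals. The exact pressure of a finite sample retains even more, by Theorem \ref{hear}. Both inversions presuppose exact data, and we make no claim about their stability.

3) We have not treated the innermost window $|\beta-1|=O(N^{-3/2})$, the rate at which the relative error in Theorem \ref{main} vanishes, or the shape of the leading eigenvector. The method rests on the scalar recursion (\ref{yrec}) and is restricted to one dimension.

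\vskip 1cm
{\sc Appendix A:} Estimates for the action
\vskip 0.5cm

Only values $h\le h_0\le|\eta|/\rho$ occur, and $|\psi|\le|\eta|$. For such positive $h$, formula (\ref{ell}) gives $\ell(h)\asymp\sqrt h$ and $\ell'(h)\ge c/\sqrt h$.

Since $\partial h/\partial\psi=K'(-\theta\psi)\ge1$, the action is strictly increasing. It is continuous by dominated convergence, and tends to $0$ as $\psi\downarrow\rho\eta$. As $\psi\uparrow\psi_\infty$, the function $h(\theta)$ increases to $|\eta|$ if $\beta>1$, and to a function asymptotic to $\nu/\theta$ if $\beta<1$. In both cases $S\to\infty$.

Let $h_*=h(\theta_0/2)$. The function $\theta h(\theta)=-H(\theta)$ is concave and nonnegative on $[0,\theta_0]$, so it is at most twice its value at the midpoint. Hence $h(\theta)\le\theta_0h_*/\theta$. Also $h\ge h_*$ on $[0,\theta_0/2]$. Integration gives
\begin{equation}\label{Sstar}
S\asymp\theta_0\sqrt{h_*}
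\end{equation}
and (\ref{A1}).

If $t_0\le t_1$, then $H''=\psi^2K''(-\theta\psi)\asymp\psi^2$ on $[0,\theta_0]$. As $H$ vanishes at both ends of this interval, $h_0\asymp h_*\asymp\theta_0\psi^2$. Moreover $\eta/\psi=\kappa(-\theta_0\psi)\asymp1$. With (\ref{Sstar}) this yields (\ref{A4}), and hence (\ref{A2}) for $t_0\le\mu/2$.

For $t_0>\mu/2$ we use
\[
\theta_0h_*=H(\theta_0)-2H(\theta_0/2)=K(-\theta_0\psi)-2K(-\theta_0\psi/2).
\]
By strict convexity the right side is positive and increases with $t_0$, so it is at least $c$. Then $S^2\ge c\theta_0$ and $t_0\le CS^2|\eta|$, which gives (\ref{A2}).

To obtain (\ref{A3}), keep only $\theta_0/2<\theta<\theta_0$ in the difference quotient of (\ref{action}). Fatou's lemma gives $S'\ge c\theta_0/\sqrt{h_*}\ge cS/h_*$. We always have $h_*\le h_0=(\psi-\rho\eta)/\rho$. For $\beta<1$, integrating $H'\le\eta-\psi$ from $\theta_0/2$ to $\theta_0$ also gives $h_*\le\eta-\psi$. For $\beta>1$, the exact integral in (\ref{Sc}) shows that $|\psi|S$ increases with $\psi$, so $S'\ge S/|\psi|$. Together these prove (\ref{A3}).

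\vskip 1cm
{\sc Appendix B:} Closed systems
\vskip 0.5cm

Suppose that the recursion, started at a finite point $\hat y$, goes once around the ring without exploding and returns with $y_N\le\hat y$. We first show that the pressure of the ring is then at most $\psi$.

The $N$-step map is continuous and increasing on $(-\infty,\hat y]$, and bounded below. It therefore has a fixed point. This gives a periodic solution of (\ref{xrec}) with $0<bx_k<1$. The relations
\[
U_-(k)=\frac{ae^{-\psi R_k}}{1-bx_k}\,U_-(k+1),\qquad
U_+(k+1)=\frac{ax_k}{1-bx_k}\,U_-(k+1)
\]
define a positive solution of (\ref{eig}), which is multiplied by a constant after each turn. So, for some real $\zeta$, $\psi$ is the pressure of the ring with extra weights $e^{\pm\zeta}$ for the two directions of crossing one bond. That pressure is convex in $\zeta$. It is also even in $\zeta$, because reversing a closed orbit preserves its numbers of transmissions and reflections and changes the sign of its winding number. It is therefore smallest at $\zeta=0$, as required.

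Now take $\psi=\psi_+$, use the notation of section \ref{upper}, and choose $\hat y$ with $V(\hat y)=V(\omega)/2$. By (\ref{height}) and $V'\le\theta_0$, we have $\hat y-\alpha\ge\Delta S^{1/3}/3$. The stages started at $\hat y$ end above $\omega$ with probability at most $e^{-V(\omega)/2}$. Later ascents are covered by the proof of (\ref{up}). Apart from these events, $y_k<\omega+\Delta$ for all $k\le N$, and so
\[
y_k\le\max(y_{k-1},\alpha)+g+\xi_k,\qquad g=h(1/\Delta).
\]
Then $y_N>\hat y$ requires that
\[
\max_j\sum_{j<k\le N}(g+\xi_k)>\hat y-\alpha
\qquad\mbox{or}\qquad\sum_{k\le N}(g+\xi_k)>0 .
\]
Since $\langle e^{(g+\xi)/\Delta}\rangle=1$, the martingale maximal inequality bounds the probability of the first event by $\exp(-S^{1/3}/3)$.

For the second event, $\kappa'(0)>0$ gives
\[
-\langle g+\xi\rangle=|\psi|\,|\kappa(-\psi/\Delta)-\kappa(0)|\ge c|\psi|\min(t_0S^{-2/3},1).
\]
Either $t_0>\mu/2$, or $t_0S^{-2/3}\ge c|\eta|^{1/3}$ by (\ref{A4}). In both cases Chebyshev's inequality bounds the probability by $CS^{4/3}e^{-\LL}$. With $S=(1+\eps)\LL$, the sum of all the exceptional probabilities is below the right side of (\ref{mainbound}) for large $\LL$.

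\end{document}
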